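\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{fact}[thm]{Fact}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}[1]{[\![\,#1\,]\!]}

\begin{document}

\title{A connected categorically compact group that is not compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1998 Dikranjan and Uspenskij asked whether categorically compact topological groups are compact, and proved that this is so for connected locally compact groups. Klyachko, Olshanskii and Osin later found discrete counterexamples. We solve the problem for connected groups, by constructing a path-connected Polish group that is categorically compact and not even locally compact. Its closed abelian subgroups are procyclic, and all its non-abelian subgroups, closed or not, are totally minimal and topologically simple.

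The group is a completion of the free group of rank two. Its topology is convergence in a submeasure, defined on a space of local homomorphisms of the free group. No Burnside-type theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

A Hausdorff topological group is \emph{minimal} if its topology cannot be replaced by a strictly coarser Hausdorff group topology, and \emph{totally minimal} if all its Hausdorff quotients are minimal. Compact groups have both properties. When they are imposed on subgroups as well, these properties become very restrictive. Prodanov \cite{P} showed that the groups $\Z_p$ are the only infinite compact abelian groups that are \emph{hereditarily minimal}, that is, have only minimal subgroups. Xi, Dikranjan, Shlossberg and Toller \cite{XDST} classified the infinite locally compact solvable hereditarily minimal groups, all of which turn out to be compact. Groups whose closed subgroups are (totally) minimal are studied in \cite{XS}.

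As explained in \cite[\S 3.1]{XDST}, this subject is tied to the following notion, modelled on Kuratowski's characterization of compact spaces.

\begin{defi}[\cite{DU}]
A Hausdorff group $G$ is \emph{categorically compact}, or \emph{$C$-compact}, if for every Hausdorff group $Y$ the image of each closed subgroup of $G\times Y$ under the projection to $Y$ is closed.
\end{defi}

Dikranjan and Uspenskij asked whether every $C$-compact group is compact. They proved the following results (see also the monograph \cite{L}).

\begin{fact}[\cite{DU}]\label{fac:DU}
\begin{enumerate}
\item A $C$-compact group is compact if it is solvable, or if it is connected and locally compact.
\item All closed subgroups of a separable $C$-compact group are totally minimal.
\item A countable discrete group is $C$-compact if and only if all its subgroups are totally minimal.
\end{enumerate}
\end{fact}

Klyachko, Olshanskii and Osin \cite{KOO} used item (3) and graded small cancellation theory to produce infinite discrete $C$-compact groups. Further examples can be assembled from these and from compact groups. To our knowledge, however, every $C$-compact group found so far has a compact connected component, and the question has remained open for connected groups. By Fact \ref{fac:DU}(1), a connected counterexample cannot be found among the locally compact groups.

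\subsection{Main results}

We construct a group $\G$ that answers the question in the negative.

\begin{theoremA}
There exists a $C$-compact Polish group $\G$ that is path-connected and locally path-connected, but not locally compact. It has a compatible bi-invariant metric and contains a dense free subgroup of rank two.
\end{theoremA}

The subgroups of $\G$ satisfy much more than Fact \ref{fac:DU}(2) predicts.

\begin{theoremB}
Let $H$ be a subgroup of $\G$.
\begin{enumerate}
\item If $H$ is closed and abelian, then $H\cong\prod_{p\in\pi}\Z_p$ for some set $\pi$ of primes.
\item If $H$ is non-abelian, then $H$ is totally minimal and topologically simple.
\item If $H$ is closed and non-abelian, then $H$ is path-connected and locally path-connected, but not locally compact.
\end{enumerate}
\end{theoremB}

Item (2) should be compared with \cite[Corollary 2.9]{XDST}, by which all non-abelian subgroups of the profinite group $\Z_p\rtimes\Z_p^*$ are minimal. Like that group, $\G$ fails to be hereditarily minimal, and only because of its non-closed abelian subgroups (Remark \ref{rem:notHM}).

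A non-trivial continuous homomorphism from a complete, minimal, topologically simple group is an embedding with closed image. Hence Theorem B has the following consequence, which sets $\G$ apart from the earlier examples.

\begin{corol}
Every continuous homomorphism from a closed non-abelian subgroup of $\G$ to a locally compact group is trivial.
\end{corol}

Both theorems rest on a dichotomy for arbitrary group topologies.

\begin{theoremC}
Let $H$ be a non-abelian subgroup of $\G$, with its induced topology $\mathcal T$, and let $\mathcal S$ be any group topology on $H$, not necessarily Hausdorff. Then either $\mathcal S\supseteq\mathcal T$, or every $\mathcal S$-neighborhood of the identity is $\mathcal T$-dense in $H$.
\end{theoremC}

The idea is to have words $w(x,y)$ that vanish when $x$ and $y$ commute, and are close to $x$ otherwise. In \S\ref{sec:local} we show that a bounded number of such requirements can be met exactly by a self-map of the free group that respects a bounded number of prescribed products. In \S\ref{sec:sub} we equip the space of sequences of self-maps with a submeasure. Each single requirement fails only on a small set, and a form of the zero-one law holds. The group $\G$ is defined in \S\ref{sec:group}. Theorem C is proved in \S\ref{sec:C}, and Theorems A and B in \S\ref{sec:AB}. Some questions are collected in \S\ref{sec:open}.

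Several ingredients adapt known techniques. Altering an uncut piece of a long word goes back to Merzlyakov \cite{Me}, and altering long powers through a linear system goes back to Bulitko \cite{Bu}. Our self-maps are non-commutative relatives of the quasimorphisms of Brooks \cite{Br}; compare \cite{FK}. The submeasure is built by the method of thin sets of Roberts \cite{R}, with weights in the style of Farah \cite{Fa} and Talagrand \cite{T}. The use of submeasures to produce exotic topological groups is due to Herer and Christensen \cite{HC}.

\subsection{Notation and terminology}

The identity of a group is $e$, and $[x,y]=xyx^{-1}y^{-1}$. We write $\N_+$ for the set of positive integers. A topological group is \emph{topologically simple} if it has no proper non-trivial closed normal subgroup.

Throughout, $F$ is the free group on $a,b$, and $|x|$ is the length of $x\in F$. The set of $q$-th powers in $F$ is denoted by $F^q$. The group $F$ acts freely, on the left, on its Cayley tree, regarded as a metric tree with vertex set $F$. The oriented segment from $x$ to $y$ is denoted by $\overline{x,y}$. An element $g\neq e$ translates its \emph{axis} $A_g$ through the distance $\|g\|$, the length of a cyclically reduced conjugate of $g$. The three sides of a triangle in the tree have one common point, its \emph{center}. The segments joining the center to the three vertices are its \emph{legs}.

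A \emph{submeasure} on a Boolean algebra is a monotone, finitely subadditive, non-negative function that vanishes at the least element.

\section{Local homomorphisms of the free group}\label{sec:local}

Call a map $\varphi:F\to F$ \emph{$n$-admissible} if $\varphi(x^{-1})=\varphi(x)^{-1}$ for all $x$, and $\varphi(x)=x$ whenever $|x|\le n$. This section is devoted to the following statement. It is essential that $q$ and $w$ depend only on the number of conditions, and not on the elements occurring in them.

\begin{prop}\label{prop:local}
For every $n\in\N_+$ there are $q\in\N_+$ and a group word $w$ in two variables, equal to $e$ on every commuting pair in every group, with the following property. Any list of at most $n$ conditions of the forms
\begin{itemize}
\item[(M)] $\varphi(xy)=\varphi(x)\varphi(y)$, for a given pair $x,y\in F$,
\item[(P)] $\varphi(x^q)=e$, for a given $x\in F$,
\item[(W)] $\varphi(w(x,y))=\varphi(x)$, for a given non-commuting pair $x,y\in F$,
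\end{itemize}
is satisfied by some $n$-admissible map $\varphi$.
\end{prop}

We need three classical properties of $F$. The last one is the theorem of Lyndon and Sch\"utzenberger \cite{LS}.

\begin{fact}\label{fac:free}
Let $g,h\in F\setminus\{e\}$.
\begin{enumerate}
\item The centralizer $C$ of $g$ is infinite cyclic and coincides with the stabilizer of $A_g$. If $z\notin C$, then $zCz^{-1}\cap C=\{e\}$.
\item If $A_g\cap A_h$ has length at least $\|g\|+\|h\|$, then $A_g=A_h$.
\item If $x^ky^l=z^m$ in $F$ and $|k|,|l|,|m|\geq2$, then $x,y,z$ commute.
\end{enumerate}
\end{fact}

A \emph{labelling} is a map $c:F\times F\to F$ such that
\[
c(gx,gy)=g\,c(x,y)\,g^{-1},\qquad c(y,x)=c(x,y)^{-1}.
\]
Put $\varphi_c(x)=c(e,x)x$. Then $\varphi_c(x^{-1})=\varphi_c(x)^{-1}$ and $\varphi_c(x)\varphi_c(y)=c(e,x)c(x,xy)xy$. So $\varphi_c$ satisfies (M) for the pair $(x,y)$ exactly when
\begin{equation}\label{eq:triangle}
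c(e,x)\,c(x,xy)\,c(xy,e)=e.
\end{equation}
We call the triangle with vertices $e,x,xy$ the \emph{triangle of this condition}. Note also that, for any map $\varphi$, the two conditions (M) for the pairs $(gzg^{-1},g)$ and $(g,z)$ imply
\begin{equation}\label{eq:conj}
\varphi(gzg^{-1})=\varphi(g)\varphi(z)\varphi(g)^{-1}.
\end{equation}

\subsection{Powers}

\begin{lemma}\label{lem:P}
For every $n$ there is $q$ such that any list of at most $n$ conditions \textup{(M)} and \textup{(P)} is satisfied by an $n$-admissible map.
\end{lemma}

\begin{proof}
We may assume $n\geq3$. A finite linear system with integer coefficients has an integer solution if it has a solution modulo every positive integer, as one sees from the Smith normal form. Consider the systems with at most $100n$ unknowns whose coefficients and constant terms have absolute value at most $n$. There are finitely many of them. So we can fix $q$ such that each of them that is solvable modulo $q$ is solvable in $\Z$.

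\smallskip
\noindent\emph{Claim.} Let $r\neq e$ be cyclically reduced and not a proper power. Given at most $2n$ conditions (M) and at most $n$ multiples $k$ of $q$, there is an $n$-admissible map $\varphi$ that satisfies these conditions and sends these $r^k$ to $e$. Moreover, $\varphi$ fixes all powers of every cyclically reduced $r'\ne e$ with $|r'|\le|r|$ whose axis is not a translate of $A_r$.

\smallskip
Put $\tau=|r|$. By a \emph{line} we mean a translate $L=gA_r$, oriented by $r_L=grg^{-1}$. Distinct lines overlap in length less than $2\tau$. Let $\lambda_L(x,y)$ be the signed length of $L\cap\overline{x,y}$, and let $k_L(x,y)$ be $\lambda_L(x,y)/\tau$ rounded towards zero. Say that $L$ is \emph{long} on $\overline{x,y}$ if $|\lambda_L(x,y)|\geq4\tau$. The long lines cut out subsegments of $\overline{x,y}$, none of which contains another, so they are linearly ordered from $x$ to $y$. For an odd function $\psi:\Z\to\Z$ with $\psi(k)=k$ for $|k|\le n$, define a labelling by
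\[
c(x,y)=\prod_L r_L^{\,\psi(k_L(x,y))-k_L(x,y)},
\]
the product being taken over the long lines in their order. For all other lines the exponent is zero. The map $\varphi_c$ is $n$-admissible and $\varphi_c(r^k)=r^{\psi(k)}$. By Fact \ref{fac:free}(2), it fixes the powers of each $r'$ as in the Claim.

Consider the triangle of one of the conditions, with vertices $x_1,x_2,x_3$ and center $o$. Say that a line \emph{owns} a leg if it contains a subsegment of that leg of length $2\tau$ starting at $o$. Each leg has at most one owner. The number $\lambda_L(x,y)$ is the signed distance between the projections of $x$ and $y$ to $L$, so its sum around the triangle is zero. Hence the integers $k_1=k_L(x_1,x_2)$, $k_2=k_L(x_2,x_3)$, $k_3=k_L(x_3,x_1)$ satisfy $|k_1+k_2+k_3|\le2$. For each owner $L$ we require
\begin{equation}\label{eq:psi}
\psi(k_1)+\psi(k_2)+\psi(k_3)=k_1+k_2+k_3 .
\end{equation}

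Let us check that this gives \eqref{eq:triangle}. A line missing $o$ meets at most one leg, and it contributes mutually inverse factors to the two sides containing that leg. A line through $o$ that is long on a side owns one of the two legs of that side. If it owns just one leg of the triangle, then its exponent on the opposite side is zero, so by \eqref{eq:psi} it also contributes mutually inverse factors to the two sides containing that leg. All these factors cancel in pairs, working from the vertices towards the center. At most one line owns two legs. Only its factors remain, and their exponents add up to zero by \eqref{eq:psi}.

It remains to choose $\psi$. Let $E$ consist of the integers in $[-n,n]$, the given multiples of $q$, the integers $k_1,k_2,k_3$ occurring in the at most $6n$ equations \eqref{eq:psi}, and their negatives. Then $|E|\le100n$. Regard the values $\psi(k)$, $k\in E$, as unknowns. They must satisfy \eqref{eq:psi}, the equations $\psi(k)+\psi(-k)=0$, the equations $\psi(k)=k$ for $|k|\le n$, and $\psi(k)=0$ for the given multiples of $q$. Modulo $q$, this system has the solution $\psi(k)=k$. So it has an integer solution, which we extend by the identity outside $E$. This proves the Claim.

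Now take a list as in the lemma. Choose cyclically reduced elements $r_1,\dots,r_s$, not proper powers, with $|r_1|\geq\dots\geq|r_s|\ge1$ and with axes in distinct $F$-orbits, such that each $x\ne e$ occurring in a condition (P) is conjugate to a power of some $r_i$. By \eqref{eq:conj}, it suffices to satisfy at most $2n$ conditions (M) and to send to $e$ at most $n$ elements $r_i^k$ with $q\mid k$. Apply the Claim to $r_1$, obtaining $\varphi_1$. Then apply it to $r_2$, with each pair $(x,y)$ replaced by $(\varphi_1(x),\varphi_1(y))$, and so on. As $\varphi_i$ fixes $e$ and the powers of $r_{i+1},\dots,r_s$, the composition $\varphi_s\circ\dots\circ\varphi_1$ is as required.
\end{proof}

\subsection{The word $w$}

\begin{lemma}\label{lem:pair}
Let $u,v\in F$ be conjugate and non-commuting. Put $U=u^3v^3$, $V=v^3u^3$ and $\tau=\|U\|=\|V\|$.
\begin{enumerate}
\item $U$ and $V$ are not proper powers, and $A_U\neq A_V$.
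\item If $u_1^3v_1^3=U$ and $v_1^3u_1^3=V$, then $(u_1,v_1)=(u,v)$.
\item After conjugating $u$ and $v$ by the same element, one has $|u|,|v|\le\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The first assertion follows from Fact \ref{fac:free}(3). If $A_U=A_V=u^{-3}A_U$, then $u^3$ commutes with $U$. So it commutes with $v^3$, and $u$ commutes with $v$.

(2): Both $u^3$ and $u_1^3$ conjugate $V$ to $U$, so $u_1^3u^{-3}=U^m$ for some $m$. If $|m|\geq2$, then $u$ commutes with $U$ by Fact \ref{fac:free}(3), which is impossible. If $m=1$, then $u_1^3=u^3v^3u^3$, so $u^6v^3$ is a cube. If $m=-1$, then $v_1^3=v^3u^3v^3$, so $v^6u^3$ is a cube. Both contradict Fact \ref{fac:free}(3). Hence $m=0$, and we use the uniqueness of roots in $F$.

(3): Let $t=\|u\|=\|v\|$. Suppose first that $A_u$ and $A_v$ are at distance $d>0$. Conjugate so that $e$ is the point of $A_u$ nearest to $A_v$. Then $|u|=t$, $|v|=t+2d$ and $\tau=6t+2d$. If the axes meet, conjugate so that both contain $e$. Then $|u|=|v|=t$. The cancellations at the two junctions of the cyclic word $u^3v^3$ correspond to subsegments of $A_u\cap A_v$ on opposite sides of $e$. Their total length is less than $2t$, so $\tau>6t-4t$.
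\end{proof}

\begin{lemma}\label{lem:W}
For every $n$ there is a word $w$, equal to $e$ on commuting pairs in every group, such that any list of at most $n$ conditions \textup{(M)} and \textup{(W)} is satisfied by an $n$-admissible map.
\end{lemma}

\begin{proof}
Put $h=400n$, $N=100h$ and $m_j=N+100j$ for $1\le j\le h$. Let the signs $\eps_j$ repeat the pattern $+,-,-,+$, so that $\sum_j\eps_jm_j=0$. With $U=u^3v^3$ and $V=v^3u^3$, let $X_j=U$ for odd $j$ and $X_j=V$ for even $j$. Define
\[
W(u,v)=X_1^{\eps_1m_1}\cdots X_h^{\eps_hm_h},\qquad w(x,y)=W(x,yxy^{-1}).
\]
As $W(u,u)=e$, the word $w$ vanishes on commuting pairs. If $x,y\in F$ do not commute, then neither do $x$ and $yxy^{-1}$. Call a pair of conjugate non-commuting elements \emph{normalized} if it satisfies the inequalities in Lemma \ref{lem:pair}(3). By \eqref{eq:conj}, it suffices to satisfy at most $4n$ conditions (M), together with
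\begin{equation}\label{eq:goal}
\varphi(W(u_s,v_s))=\varphi(u_s)
\end{equation}
for finitely many normalized pairs $(u_s,v_s)$, no two of which are conjugate as pairs.

\smallskip
\noindent\emph{Step 1: the shape of $W$.} Let $(u,v)$ be normalized, $\tau=\|U\|$ and $W=W(u,v)$. Let $W_j$ be the product of the first $j$ factors of $W$, and put $L_j=W_{j-1}A_{X_j}=W_jA_{X_j}$. Since $|U|,|V|\le6\tau$, the segment $\overline{W_{j-1},W_j}$ consists of a subsegment of $L_j$ of length $m_j\tau$ and two tails shorter than $3\tau$. The lines $L_j$ and $L_{j+1}$ are distinct, so they overlap in length less than $2\tau$. Therefore consecutive segments overlap in length less than $5\tau$.

It follows that $\overline{e,W}$ is a concatenation $J_1J_2\cdots J_h$, where $J_j$ is $\overline{W_{j-1},W_j}$ shortened by less than $5\tau$ at each end. Apart from less than $3\tau$ at each end, $J_j$ lies in $L_j$. The segment $I_j=L_j\cap\overline{e,W}$ enters $J_{j-1}$ and $J_{j+1}$ by less than $5\tau$, so
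\begin{equation}\label{eq:run}
\big|\operatorname{length}(I_j)-m_j\tau\big|<16\tau .
\end{equation}
For $2\le j\le h-2$, define the oriented segment $P_j=J_{j-1}J_jJ_{j+1}J_{j+2}$. Its length is between $N\tau$ and $9N\tau$, and it contains $I_j$ and $I_{j+1}$ in its interior. By convexity, for every segment $\gamma$ and every $g\in F$,
\begin{equation}\label{eq:convex}
gP_j\subseteq\gamma\quad\Longrightarrow\quad gL_j\cap\gamma=gI_j\ \text{ and }\ gL_{j+1}\cap\gamma=gI_{j+1}.
\end{equation}

\smallskip
\noindent\emph{Step 2: uniqueness.} Let $(u,v)$ and $(u',v')$ be among the pairs $(u_s,v_s)$, and mark with primes the objects attached to the second pair. We show that if $\tau'\le\tau$ and $gP_j\subseteq\overline{e,W'}$, then the two pairs coincide and $g=e$.

The segment $gI_j$ has length at least $N\tau$, so it overlaps some $J_k'$ in length at least $100\tau$. Thus $gL_j$ and $L'_k$ overlap in length greater than $\tau+\tau'$, and $gL_j=L_k'$. By Lemma \ref{lem:pair}(1), the stabilizer of this line is generated by a conjugate of $X_j$, and also by a conjugate of $X'_k$. Hence $\tau=\tau'$. By \eqref{eq:convex} we have $gI_j=I'_k$, and \eqref{eq:run} forces $k=j$. In the same way, $gL_{j+1}=L'_{j+1}$ and $gI_{j+1}=I'_{j+1}$. In particular, $gP_j$ is oriented like $\overline{e,W'}$.

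Comparing the generators of the stabilizers of these two oriented lines, we see that $f=(W_j')^{-1}gW_j$ conjugates $X_j$ to $X_j'$ and $X_{j+1}$ to $X_{j+1}'$. By Lemma \ref{lem:pair}(2), it conjugates $(u,v)$ to $(u',v')$. So the pairs coincide and $f$ commutes with $u$ and $v$. This gives $f=e$ and $g=e$.

\smallskip
\noindent\emph{Step 3: avoiding the centers.} Fix a normalized pair, a segment $\gamma$ and a point $o\in\gamma$. We show that there are at most $20$ indices $j$ for which some translate $g_jP_j$ satisfies $o\in g_jP_j\subseteq\gamma$. By \eqref{eq:run} and \eqref{eq:convex}, the lines $g_jL_j$ meet $\gamma$ in segments of different lengths. So these lines are distinct, and the segments $g_jI_j$ overlap pairwise in length less than $2\tau$. They have length at least $N\tau$ and lie within distance $9N\tau$ of $o$. Their number is therefore at most $18N/(N-2)<20$.

The triangles of our conditions (M) have at most $12n$ sides, and $h-3>240n$. So for each $s$ we can choose a segment $Q_s$, among the segments $P_j$ of the pair $(u_s,v_s)$, such that no translate of $Q_s$ lying in a side of one of these triangles contains the center of that triangle.

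\smallskip
\noindent\emph{Step 4: the labelling.} Choose points $p_s\in Q_s$ of the metric tree in distinct $F$-orbits. Given elements $t_s\in F$, let $c(x,y)$ be the product of the factors $gt_s^{\pm1}g^{-1}$ over all $(s,g)$ with $gQ_s\subseteq\overline{x,y}$. The sign is $+$ when the orientations agree, and the factors are ordered by the positions of the distinct points $gp_s$. This is a labelling, and $\varphi_c$ is $n$-admissible since each $Q_s$ is longer than $n$. By Step 3, each translate of a $Q_s$ in a side of one of our triangles lies in a single leg. Hence the factors in \eqref{eq:triangle} cancel in pairs, whatever the $t_s$ are.

Write $\tau_s=\|u_s^3v_s^3\|$. By Step 2, $c(e,W(u_s,v_s))=\alpha_st_s\beta_s$, where $\alpha_s$ and $\beta_s$ depend only on the $t_r$ with $\tau_r<\tau_s$. The element $c(e,u_s)$ also depends only on these $t_r$, because $|u_s|\le\tau_s$. So we can solve the equations \eqref{eq:goal} for the $t_s$, one at a time, in order of increasing $\tau_s$.
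\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:local}.}
Take $q$ from Lemma \ref{lem:P} for $n$, and $w$ from Lemma \ref{lem:W} for $nq$. Given a list, use Lemma \ref{lem:W} to find $\varphi'$ that satisfies its conditions (M) and (W), and such that $\varphi'(x^q)=\varphi'(x)^q$ for each $x$ occurring in a condition (P). The latter equality follows from $q-1$ conditions (M). Next use Lemma \ref{lem:P} to find $\varphi''$ that satisfies the conditions (M) and (P) of the list with $x,y$ replaced by $\varphi'(x),\varphi'(y)$. Then $\varphi''\circ\varphi'$ is as required. \qed

\section{A submeasure with a zero-one law}\label{sec:sub}

Put $\ell_0=4$. Recursively, for $i\geq1$, let $n_i=4^i\ell_{i-1}$, let $q_i$ and $w_i$ be given by Proposition \ref{prop:local} for $n_i$, and choose an integer $\ell_i$ greater than $\ell_{i-1}$, $q_i$ and the length of $w_i$. A \emph{condition of level $i$} is a condition (M), (P) or (W) formed with $q_i$ and $w_i$. Let $\Omega_i$ be the set of all $i$-admissible maps $F\to F$, and let
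\[
\Omega=\prod_{i\geq1}\Omega_i .
\]
Any $n_i$ conditions of level $i$ are satisfied by some element of $\Omega_i$.

A \emph{basic set of level $i$} is a set of the form
\[
\{\omega\in\Omega:\ \omega_i\text{ violates }\kappa(\omega)\},
\]
where $\kappa(\omega)$ is a condition of level $i$ that depends only on a fixed finite set of coordinates of $\omega$, all of index greater than $i$.

\begin{prop}\label{prop:sub}
There is a submeasure $\mu$ on the subsets of $\Omega$ with the following properties.
\begin{enumerate}
\item $1/2\le\mu(\Omega)\le 1$.
\item $\mu(D)\le1/n_i$ for every basic set $D$ of level $i$.
\item For all $\delta,\eps>0$ there is $N$ such that $\mu\big(\Omega\setminus(S_1\cup\dots\cup S_N)\big)<\eps$, whenever $\mu(S_t)\geq\delta$ for all $t$ and the sets $S_t$ are determined by the coordinates in pairwise disjoint finite intervals of $\N_+$.
\end{enumerate}
\end{prop}

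\begin{proof}
Give each basic set of level $i$ the weight $1/n_i$. Fix $K\in\N_+$. We define submeasures $\mu_k$, for $k=K+1,K,\dots,1$, and $k$-thin sets, for $k=K,\dots,1$, by downward recursion. Let $\mu_k(S)$ be the infimum of $1$ and of the total weights of the finite covers of $S$ by basic sets and by $l$-thin sets with $k\le l\le K$. A \emph{$k$-thin set} is a set presented as
\[
\Omega\setminus(S_1\cup\dots\cup S_m),\qquad 1\le m\le N_k:=2^{k4^k},
\]
where $\mu_{k+1}(S_t)\geq2^{-k}$ for all $t$, and the $S_t$ are determined by the coordinates in pairwise disjoint non-empty finite intervals. These intervals are its \emph{blocks}. Its weight is $m^{-1/4^k}$, which is at least $2^{-k}$.

We claim that
\[
\mu_k(\Omega)\geq c_k:=2^{-2^{1-k}}\qquad(1\le k\le K+1).
\]
A finite family of basic sets of total weight less than $1$ has fewer than $n_i$ members of level $i$, and involves only finitely many coordinates. Choosing these coordinates in decreasing order of index, we find a point outside its union. Thus $\mu_{K+1}(\Omega)=1$.

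Suppose that the claim holds for $k+1$. Take a finite family of basic sets and $l$-thin sets, $l\geq k$, of total weight less than $c_k$. We have to find a point outside its union. Each thin set in the family has more than $c_k^{-4^k}=2^{2^{k+1}}\geq4^{k+1}$ blocks. Let $T_1,\dots,T_r$ be its $k$-thin members, so that $r<2^k$.

We can select $2^k$ blocks of each $T_s$ in such a way that all selected blocks are pairwise disjoint. Indeed, take the set whose $2^k$-th block ends first, select its first $2^k$ blocks, discard the first $2^k$ blocks of each of the other sets, and repeat with those sets. The selected blocks and the maximal intervals of their complement partition $\N_+$ into $R\le2\cdot4^k$ intervals, which we call \emph{regions}.

Assign each basic set of the family to the region containing its level. Now consider an $l$-thin member with $l>k$ and with $m$ blocks. Fewer than $R$ of its blocks meet more than one region, and $m\geq2R$. So some region contains at least $m/(2R)\geq m/4^{k+1}$ of its blocks. Keep only these blocks, and assign the resulting larger $l$-thin set to that region. This multiplies the weight by at most
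\[
\big(4^{k+1}\big)^{1/4^{k+1}}\le2^{2^{-k}}=c_{k+1}/c_k .
\]
Hence the total weight of the assigned sets is less than $c_{k+1}<1$.

For each $s$, one of the $2^k$ selected blocks of $T_s$ has been assigned weight less than $2^{-k}$. For this region $Q$, let $S_Q$ be the corresponding set in the presentation of $T_s$. For all other regions let $S_Q=\Omega$. In either case, the weight assigned to $Q$ is less than $\mu_{k+1}(S_Q)$.

We now define $\omega$ region by region, starting with the highest one. Suppose that the coordinates above $Q$ have been chosen. Substitute their values into the basic sets assigned to $Q$. This gives basic sets of the same levels that are determined by the coordinates in $Q$. Together with the thin sets assigned to $Q$, they have too little weight to cover $S_Q$. Take a point of $S_Q$ outside all of them, and copy its coordinates in $Q$. The final point $\omega$ avoids all assigned sets. It lies in every $S_Q$, so it avoids $T_1,\dots,T_r$ as well. This proves the claim.

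Write $\mu^K_k$ to show the dependence on $K$, and let $\mu(S)$ be the limit of $\mu_1^K(S)$ along a fixed free ultrafilter on $\N_+$. Then $\mu$ is a submeasure satisfying (1) and (2). For (3), choose $k$ with $2^{-k}<\min\{\delta,\eps\}$, and let $N=N_k$. Given $S_1,\dots,S_N$, the inequalities $\mu^K_{k+1}(S_t)\geq\mu_1^K(S_t)>2^{-k}$ hold for all $t$ and for all $K$ in some member of the ultrafilter. For these $K$, the complement of $S_1\cup\dots\cup S_N$ is $k$-thin of weight $2^{-k}$.
\end{proof}

\section{The group $\G$}\label{sec:group}

For $x\in F$ and $j\geq0$, define the \emph{$j$-th coordinate} $x_j:\Omega\to F$ by
\[
x_j(\omega)=\omega_{j+1}\circ\omega_{j+2}\circ\dots\circ\omega_J(x),\qquad J>\max\{j,|x|\}.
\]
This does not depend on $J$, since $\omega_i$ fixes $x$ for $i\geq|x|$. We have $x_{j-1}=\omega_j(x_j)$, and $x_j=x$ for $j\geq|x|$. In particular, $x_k=y_k$ at a point $\omega$ implies $x_j=y_j$ at that point for all $j\le k$. If $\Phi$ is a statement about finitely many coordinates of elements of $F$, we write $\ev{\Phi}$ for the set of all $\omega$ at which it holds. We say that $\Phi$ holds \emph{up to $\eps$} if the complement of this set has submeasure at most $\eps$.

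\begin{lemma}\label{lem:est}
Let $j\geq1$ and $x,y,\ldots\in F$. Each of the following statements holds up to $4^{-j}$.
\begin{enumerate}
\item $v(x,y,\dots)_j=v(x_j,y_j,\dots)$, for a given word $v$ of length at most $\ell_j$.
\item $w_j(x,y)_{j-1}$ equals $x_{j-1}$ if $[x_j,y_j]\neq e$, and equals $e$ otherwise.
\item If $x_k\in F^q$, then $x_j\in F^q$, for given $k\geq j$ and $1\le q\le\ell_j$.
\item If $x_j\in F^{q_j}$, then $x_{j-1}=e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The equality holds everywhere if $j$ is replaced by a sufficiently large index. To pass from an index $i>j$ to $i-1$, it is enough that $\omega_i$ satisfy $\ell_j$ conditions (M) determined by $x_i,y_i,\dots$. These depend on finitely many coordinates of $\omega$ above $i$. So the exceptional set is covered by finitely many basic sets, of total weight at most $\sum_{i>j}\ell_j/n_i\le4^{-j}/3$.

(2): Use the estimate just obtained for $v=w_j$, and one more basic set. It has level $j$ and corresponds to condition (W) for $(x_j,y_j)$, or to a trivial condition if $x_j$ and $y_j$ commute. Its weight is $1/n_j\le4^{-j}/4$.

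(3): Argue as in (1). If $x_i=r^q$, use the conditions (M) that give $\omega_i(r^q)=\omega_i(r)^q$.

(4): One condition (P) of level $j$ suffices.
\end{proof}

Put $\rho_j(x)=\mu\ev{x_j\neq e}$, so that $\rho_j\le\rho_{j+1}$. Lemma \ref{lem:est}(1) gives
\begin{gather}
\rho_j(xy^{-1})\le\rho_j(x)+\rho_j(y)+4^{-j},\qquad\rho_j(gxg^{-1})\le\rho_j(x)+4^{-j},\label{eq:rho}\\
\big|\rho_j(x^{-1}y)-\mu\ev{x_j\neq y_j}\big|\le4^{-j}.\label{eq:dist}
\end{gather}
For $j\geq1$, let $V_j=\{x\in F:\rho_j(x)<2^{-j}\}$. These sets decrease. By \eqref{eq:rho}, we have $V_{j+2}V_{j+2}^{-1}\subseteq V_j$ and $gV_{j+1}g^{-1}\subseteq V_j$ for all $g\in F$. If $x\neq e$ and $j\geq|x|$, then $\rho_j(x)=\mu(\Omega)\geq1/2$, so $x\notin V_j$. Thus the $V_j$ form a base at $e$ for a metrizable group topology on $F$ with a base of conjugation-invariant neighborhoods. Such a topology is induced by a bi-invariant metric $d$.

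\begin{defi}
The group $\G$ is the completion of $(F,d)$.
\end{defi}

It is a Polish group with a complete bi-invariant metric, still denoted by $d$.

We extend the notation $\ev{\Phi}$ to elements of $\G$. Let $\mathcal B$ be the metric completion of the algebra of subsets of $\Omega$ under the pseudometric $\mu(S\triangle S')$. The Boolean operations and $\mu$ extend to $\mathcal B$ by uniform continuity. We call the elements of $\mathcal B$ \emph{events}. By \eqref{eq:dist}, if $k\geq j$ and $x^{-1}y\in V_k$, then $\mu\ev{x_j\ne y_j}\le2^{-k}+4^{-k}$. So for a fixed statement $\Phi$ about finitely many coordinates of $x,y,\dots$, the event $\ev{\Phi}$ is a uniformly continuous function of $x,y,\ldots\in F$, and it extends continuously to $x,y,\ldots\in\G$.

Boolean relations between such events, and non-strict inequalities between their submeasures, persist by continuity. In particular, Lemma \ref{lem:est}, \eqref{eq:rho} and \eqref{eq:dist} hold in $\G$. The sets
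\[
U_j=\{x\in\G:\rho_j(x)<2^{-j}\}
\]
are open and satisfy $U_j\cap F=V_j$, so they form a decreasing base at $e$ in $\G$.

An \emph{event of level $j$} is an event $\ev{\Phi}$ where $\Phi$ involves only the $j$-th coordinates of finitely many elements of $\G$.

\begin{lemma}\label{lem:01}
For all $\delta,\eps>0$ there is $N=N(\delta,\eps)$ with the following property. Let $\Lambda\subseteq\N_+$ be infinite, and for $j\in\Lambda$ let $E_j$ be an event of level $j$ with $\mu(E_j)\geq\delta$. Then there are $j_1<\dots<j_N$ in $\Lambda$ such that the complement of $E_{j_1}\cup\dots\cup E_{j_N}$ has submeasure less than $\eps$.
\end{lemma}

\begin{proof}
Take $N$ from Proposition \ref{prop:sub}(3) for $\delta/2$ and $\eps/2$, and let $j_1=\min\Lambda$. Once $j_t$ is chosen, replace the elements defining $E_{j_t}$ by nearby elements of $F$. This gives a set $S_t\subseteq\Omega$ at distance less than $\min\{\delta/2,\eps/(2N)\}$ from $E_{j_t}$. It is determined by the $\omega_i$ with $j_t<i\le J$, for some $J>j_t$. Choose $j_{t+1}\in\Lambda$ greater than $J$, and continue. Proposition \ref{prop:sub}(3) applies to $S_1,\dots,S_N$.
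\end{proof}

\begin{corol}\label{cor:transfer}
\begin{enumerate}
\item If $x,y,\ldots\in\G$ satisfy a finite system of equations $v=e$ and inequations $v\neq e$, then $x_j,y_j,\dots$ satisfy the same system up to some $\eps_j$ tending to $0$. In particular, the system has a solution in $F$.
\item $\G$ is torsionfree, and its non-abelian subgroups have trivial center.
\end{enumerate}
\end{corol}

\begin{proof}
(1): Let $g\in\G\setminus\{e\}$. The events $\ev{g_j\neq e}$ increase with $j$, and one of them has positive submeasure. By Lemma \ref{lem:01}, $\mu\ev{g_j=e}$ tends to $0$. Apply this to the values of the words in the inequations, and use Lemma \ref{lem:est}(1) and the fact that $\ell_j\to\infty$. The last assertion follows from $\mu(\Omega)>0$.

(2): For $m\geq1$, the system $x^m=e$, $x\neq e$ has no solution in $F$. Neither has the system $[x,y]=[x,z]=e$, $x\neq e$, $[y,z]\neq e$.
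\end{proof}

\section{Proof of Theorem C}\label{sec:C}

Suppose that $\mathcal S\not\supseteq\mathcal T$. Then, for all sufficiently large $m$, no $\mathcal S$-neighborhood of $e$ is contained in $U_m$. Fix such an $m$, an $\mathcal S$-neighborhood $O$ of $e$, and $x\in H\setminus\{e\}$. It suffices to show that $O$ meets $xU_m$.

By Corollary \ref{cor:transfer}, there is $z\in H$ that does not commute with $x$, and the events $C_j=\ev{[x_j,z_j]=e}$ satisfy $\mu(C_j)\to0$. Put $\delta=2^{-m-2}$ and take $N=N(\delta,\delta)$ from Lemma \ref{lem:01}. Choose $k>m$ such that
\[
\ell_k\geq N+2,\qquad(N+6)4^{-k}<\delta,\qquad\mu(C_j)<\delta\ \text{ for all }j\geq k .
\]
Word maps are $\mathcal S$-continuous and $w_k(x,e)=e$. So there is an $\mathcal S$-neighborhood $O'$ of $e$ such that
\begin{equation}\label{eq:O}
w_k(x,zgz^{-1})\in O\quad\text{whenever $g$ is a product of $N$ elements of $O'$.}
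\end{equation}

Let $j>k$. The set of all $y\in H$ for which both $w_j(x,y)$ and $w_j(x,zyz^{-1})$ lie in $O'$ is an $\mathcal S$-neighborhood of $e$. So it contains some $y\notin U_m$, and then
\[
\mu\ev{y_j\neq e}\geq\rho_m(y)\geq4\delta.
\]
By Fact \ref{fac:free}(1), on $\ev{y_j\neq e}\setminus C_j$ at least one of $y_j$ and $z_jy_jz_j^{-1}$ does not commute with $x_j$. Moreover, $(zyz^{-1})_j=z_jy_jz_j^{-1}$ up to $4^{-j}<\delta$. By subadditivity, one of the elements $y$ and $zyz^{-1}$, which we call $y^{(j)}$, satisfies
\[
\mu(E_j)\geq\delta,\qquad\text{where }E_j=\ev{[x_j,y^{(j)}_j]\neq e}.
\]
Put $g^{(j)}=w_j(x,y^{(j)})\in O'$. As $k\le j-1$, Lemma \ref{lem:est}(2) shows that, up to $4^{-j}$, the coordinate $g^{(j)}_k$ equals $x_k$ on $E_j$ and equals $e$ outside $E_j$.

By Lemma \ref{lem:01}, there are $k<j_1<\dots<j_N$ such that the complement of $E=E_{j_1}\cup\dots\cup E_{j_N}$ has submeasure less than $\delta$. Let
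\[
h=z\,g^{(j_1)}\cdots g^{(j_N)}z^{-1},\qquad f=w_k(x,h).
\]
Then $f\in O$ by \eqref{eq:O}. By Lemma \ref{lem:est}(1), up to $(N+1)4^{-k}$ we have $h_k=z_kx_k^sz_k^{-1}$, where $s$ counts the events $E_{j_t}$ that occur. On $E\setminus C_k$ we have $s\geq1$, so $z_kx_k^sz_k^{-1}$ does not commute with $x_k$, by Fact \ref{fac:free}(1). Lemma \ref{lem:est}(2) now gives $f_{k-1}=x_{k-1}$ up to $2\delta+(N+2)4^{-k}$. By \eqref{eq:dist},
\[
\rho_m(x^{-1}f)\le\rho_{k-1}(x^{-1}f)\le2\delta+(N+6)4^{-k}<2^{-m}.
\]
Thus $f\in O\cap xU_m$. \qed

\section{Proofs of Theorems A and B}\label{sec:AB}

\subsection{Abelian subgroups of $\G$}

\begin{lemma}\label{lem:ab}
Let $A$ be an abelian subgroup of $\G$, let $x^{(1)},\dots,x^{(r)}\in A$ and let $j\geq2$. Then there are $z\in A$ and integers $0\le t_s<q_j$ such that $x^{(s)}\in z^{t_s}U_{j-1}$ for all $s$.
\end{lemma}

\begin{proof}
Put $q=q_j$. To each tuple $\sigma=(m_1,\dots,m_r,t_1,\dots,t_r)$ of integers in $[0,q)$ attach the elements
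\[
z=\prod_s\big(x^{(s)}\big)^{m_s},\qquad g^{(s)}=z^{-t_s}x^{(s)},
\]
and the events $E_k(\sigma)=\ev{g^{(s)}_k\in F^q\text{ for all }s}$.

Up to an error tending to $0$ as $k\to\infty$, the coordinates $x_k^{(s)}$ commute, and each $g_k^{(s)}$ is the corresponding word in these coordinates, for all $\sigma$. Commuting elements of $F$ generate a cyclic group. Write a generator of this group as a product of powers of the $x_k^{(s)}$, write each $x^{(s)}_k$ as a power of that generator, and reduce all exponents modulo $q$. This produces a tuple $\sigma$ for which all $g^{(s)}_k$ are $q$-th powers. So the $q^{2r}$ events $E_k(\sigma)$ cover $\Omega$, up to an error tending to $0$. Hence there are $\sigma$ and $\delta>0$ such that $\mu(E_k(\sigma))\geq\delta$ for infinitely many $k$. Fix this $\sigma$.

Let $N=N(\delta,4^{-j})$. Apply Lemma \ref{lem:01} to the set of those $k\ge j$ for which $\mu(E_k(\sigma))\geq\delta$ and $N4^{-k}\le4^{-j}$, obtaining $k_1<\dots<k_N$. Fix $s$. Up to $4^{-j}$, one of the coordinates $g^{(s)}_{k_t}$ lies in $F^q$. By Lemma \ref{lem:est}(3), $g^{(s)}_{k_1}\in F^q$ up to $2\cdot4^{-j}$. By Lemma \ref{lem:est}(3) and (4), $g^{(s)}_{j-1}=e$ up to $4\cdot4^{-j}<2^{-(j-1)}$. Thus $g^{(s)}\in U_{j-1}$.
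\end{proof}

\noindent\textbf{Proof of Theorem B(1).}
Let $H$ be closed and abelian. By Lemma \ref{lem:ab}, among any $q_j+1$ elements of $H$ there are two in the same translate of $U_{j-1}$. So $H$ is totally bounded. Being complete, it is compact.

By Lemma \ref{lem:est}(1) and (4), $x^{q_j}\in U_{j-1}$ for all $x\in\G$ and $j\geq2$. The circle group has no small subgroups, so each continuous character of $H$ is trivial on the subgroup $\{x^{q_j}:x\in H\}$ for large $j$. Thus the dual of $H$ is a torsion group, and $H$ is profinite.

Let $B$ be an open subgroup of $H$, and choose $j\ge2$ with $H\cap U_{j-1}\subseteq B$. Lemma \ref{lem:ab}, applied to a set of coset representatives, shows that $H/B$ is cyclic. So $H$ is procyclic. It is torsionfree by Corollary \ref{cor:transfer}, hence isomorphic to $\prod_{p\in\pi}\Z_p$ for some $\pi$. \qed

\subsection{Non-abelian subgroups of $\G$}\mbox{}

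\medskip
\noindent\textbf{Proof of Theorem B(2).}
Let $\mathcal S$ be a group topology on $H$ strictly coarser than $\mathcal T$. An $\mathcal S$-closed $\mathcal S$-neighborhood of $e$ is $\mathcal T$-closed, and it is $\mathcal T$-dense by Theorem C. So it equals $H$, and $\mathcal S$ is indiscrete. This shows that $H$ is minimal. If $M$ is a non-trivial closed normal subgroup of $H$, apply the same observation to the preimage of the topology of $H/M$. It gives $M=H$. So $H$ is topologically simple, and therefore totally minimal. \qed

\medskip
An \emph{$\eta$-chain} is a finite sequence whose consecutive terms are at distance less than $\eta$.

\begin{lemma}\label{lem:chain}
Let $H$ be a closed non-abelian subgroup of $\G$ and let $x\in H\cap U_m$. For every $\eta>0$ there is an $\eta$-chain from $e$ to $x$ in $H\cap U_m$.
\end{lemma}

\begin{proof}
By Theorem B(1), $H$ is not discrete. So each ball about $e$ in $H$ generates a non-trivial open normal subgroup, which is $H$ by Theorem B(2). Thus any two points of $H$ are joined by arbitrarily fine chains in $H$.

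We may assume $x\neq e$. Choose $z\in H$ not commuting with $x$, and define $f_j:H\to H$ by $f_j(y)=w_j(x,y)$. These maps fix $e$, and they are uniformly continuous because $d$ is bi-invariant. For $j>m$, Lemma \ref{lem:est}(2) gives
\[
\rho_m(f_j(y))\le\rho_m(x)+4^{-j}\qquad\text{for all }y\in H.
\]
Hence $f_j(H)\subseteq U_m$ for large $j$. By the same lemma and Corollary \ref{cor:transfer}, $f_j(z)_{j-1}=x_{j-1}$ up to an error tending to $0$. So $f_j(z)\to x$, by \eqref{eq:dist}. Fix a large $j$, apply $f_j$ to a sufficiently fine chain from $e$ to $z$, and append $x$.
\end{proof}

\noindent\textbf{Proof of Theorem B(3).}
Let $r_m$ be the diameter of $U_m$, and let $x\in H\cap U_m$. Choose $m<m_1<m_2<\dots$ with $\sum_ir_{m_i}\le r_m$. By Lemma \ref{lem:chain}, there is a chain from $e$ to $x$ in $H\cap U_m$ whose consecutive terms $g,g'$ satisfy $g^{-1}g'\in U_{m_1}$. Apply the lemma to $g^{-1}g'$ and translate by $g$. This refines the step from $g$ to $g'$ to a chain in $H\cap gU_{m_1}$ whose steps lie in $U_{m_2}$. Continue in this way.

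Parametrize the chains by nested partitions of $[0,1]$ with mesh tending to zero, repeating terms if necessary. All points ever inserted between consecutive terms $g,g'$ of the $i$-th chain lie within distance $\sum_{l\geq i}r_{m_l}$ of $g$. So we obtain a uniformly continuous map from a dense subset of $[0,1]$ to $H$. Since $H$ is complete, it extends to a path from $e$ to $x$, which stays within distance $2r_m$ of $e$.

As $r_m\to0$, it follows that $H$ is locally path-connected. The path component of $e$ is then a non-trivial open normal subgroup, so it equals $H$.

A non-trivial connected locally compact group has a non-trivial one-parameter subgroup \cite{MZ}. All abelian subgroups of $H$ are totally disconnected by Theorem B(1), so $H$ is not locally compact. \qed

\subsection{Categorical compactness}\mbox{}

\medskip
\noindent\textbf{Proof of Theorem A.}
The group $\G$ contains $F$, so Theorem B(3) applies to it. It remains to show that $\G$ is $C$-compact. Let $Y$ be a Hausdorff group and let $C$ be a closed subgroup of $\G\times Y$. Denote by $H$ and $Z$ the projections of $C$ to $\G$ and to $Y$.

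If $H$ is abelian, then $\overline H$ is compact by Theorem B(1). The projection $\overline H\times Y\to Y$ is then a closed map, so $Z$ is closed.

Let $H$ be non-abelian. For a neighborhood $V$ of $e$ in $Y$, put
\[
O_V=\{g\in\G:(g,y)\in C\text{ for some }y\in V\}.
\]
These sets form a base at $e$ for a group topology $\mathcal S$ on $H$, possibly not Hausdorff. Theorem C leaves two cases.

Case 1: every $O_V$ is dense in $H$. Then $H\times\{e\}\subseteq\overline C=C$. Hence $Z=\{y\in Y:(e,y)\in C\}$, which is closed.

Case 2: $\mathcal S\supseteq\mathcal T$. Let $y\in\overline Z$, and take a net $(g_\alpha,y_\alpha)$ in $C$ with $y_\alpha\to y$. Then $y_\alpha^{-1}y_\beta\to e$, so $g_\alpha^{-1}g_\beta\to e$ in $\mathcal S$, and hence in $\G$. Thus $(g_\alpha)$ is a Cauchy net for the complete metric $d$. If $g$ is its limit, then $(g,y)\in C$, and $y\in Z$. \qed

\section{Open questions and concluding remarks}\label{sec:open}

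\begin{remark}\label{rem:notHM}
By Theorem B, every subgroup of $\G$ that is closed or non-abelian is totally minimal. Nevertheless, $\G$ is not hereditarily minimal. Otherwise, by Theorem B(1) and Prodanov's theorem \cite{P}, each of $a$, $b$ and $ab$ would generate topologically a copy of some $\Z_p$. All three would then be $l$-th powers in $\G$ for a large prime $l$. By Corollary \ref{cor:transfer}, the system $x^ly^l=z^l$, $[x,y]\neq e$ would have a solution in $F$, contrary to Fact \ref{fac:free}(3).
\end{remark}

Locally compact hereditarily minimal groups are totally disconnected \cite[\S 3.2]{XDST}. The obstruction in Remark \ref{rem:notHM} comes from the lack of roots in $F$, which suggests the following question.

\begin{question}
Is there a non-trivial connected hereditarily minimal Polish group?
\end{question}

Topological simplicity and minimality were obtained above for all non-abelian subgroups at once, without determining the closed ones. So the next question is left open.

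\begin{question}
Is every proper closed subgroup of $\G$ procyclic?
\end{question}

\end{document}
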